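\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Fr}{Fr}
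\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\disc}{disc}

\title{Dynamical uniform boundedness and the discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the preperiodic points of $z^d+c$ over a number field $K$ of bounded degree in terms of its discriminant $\Delta$, without the $abc$-conjecture. For $d\ge5$, at most $\exp(C\sqrt{\log\Delta\log\log\Delta})=\Delta^{o(1)}$ points of $K$ eventually land in any one cycle. In particular, this bounds all periods and preperiods. For $d\ge4$, the total number of preperiodic points in $K$ is $O(\#\Cl_K[\ell]\log\Delta\log\log\Delta)$ for any prime $\ell$ dividing $d-1$.
\end{abstract}

\maketitle

\section{Introduction}

The Uniform Boundedness Conjecture of Morton and Silverman \cite{MortonSilverman} asks for two kinds of uniformity in the number of rational preperiodic points: in the map, and in the number field. This paper is about the second. For the polynomials $z^d+c$, the conjecture reads as follows.

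\begin{conj}[\cite{MortonSilverman}]\label{conj:MS}
Let $d\ge2$ and $D\ge1$. The number of preperiodic points of $z^d+c$ in $K$ is bounded in terms of $d$ and $D$, as $K$ ranges over number fields of degree at most $D$ and $c$ ranges over $K$.
\end{conj}

Doyle and Poonen \cite{DoylePoonen} show that it would be enough to bound the periods. For a fixed field $K$, Looper \cite[Theorem 1.2]{Looper} obtains a bound $B(d,K)$ from the $abc$-conjecture when $d\ge5$, and from a generalization of it when $d\le4$. Further conditional results appear in \cite{DoyleHindes,Looper2,Panraksa}. Recently Zhang \cite{Zhang} proved unconditionally that $B(d,K)$ exists when $d\ge4$, and when $d=3$ and $\sqrt{-3}\notin K$.

For $d\ge4$, what remains of Conjecture \ref{conj:MS} is thus the dependence on $K$. Write
\[\Delta=\max\{16,|\disc K|\}.\]
Zhang places the periodic points on finitely many twists of a Fermat curve, and counts them by a bound that is exponential in a Mordell--Weil rank. The general estimates available are a power of $\Delta$ for the number of twists and a multiple of $\log\Delta$ for the rank, so each of the two steps costs a power of $\Delta$.

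We prove a bound on periods that is smaller than every power of $\Delta$. By the \emph{basin} of a cycle of $f$ in $K$, we mean the set of all $x\in K$ whose forward orbit meets that cycle.

\begin{thm}\label{thm:main}
Let $d\ge5$ and $D\ge1$. There is a $C=C(d,D)$ with the following property. Let $K$ be a number field with $[K:\QQ]\le D$, and let $f(z)=z^d+c\in K[z]$. Then the basin of every cycle of $f$ in $K$ has at most
\[\exp\left(C\sqrt{\log\Delta\,\log\log\Delta}\right)\]
elements. In particular, this bounds the period and the preperiod of every preperiodic point of $f$ in $K$.
\end{thm}

For the total number of preperiodic points, we replace the exponential dependence on the rank by a nearly linear one. The resulting value of $B(d,K)$ is linear in the $\ell$-torsion of the class group $\Cl_K$.

\begin{thm}\label{thm:count}
Let $d\ge4$, let $\ell$ be a prime dividing $d-1$, and let $[K:\QQ]\le D$. For every $c\in K$, the number of preperiodic points of $z^d+c$ in $K$ is
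\[O_{d,D}\big(\#\Cl_K[\ell]\cdot\log\Delta\,\log\log\Delta\big).\]
\end{thm}

Both theorems are unconditional. The Generalized Riemann Hypothesis (GRH) for Hecke $L$-functions makes the first bound polylogarithmic.

\begin{thm}\label{thm:GRH}
Assume GRH. Let $d\ge4$, let $[K:\QQ]\le D$, and let $c\in K$. Every cycle of $z^d+c$ in $K$ has length $O_{d,D}((\log\Delta)^4)$, and its basin has $O_{d,D}((\log\Delta)^6)$ elements.
\end{thm}

\begin{rmk}
These results fall short of Conjecture \ref{conj:MS}, which allows no dependence on $\Delta$, and they say nothing about $d=2$ or $d=3$. Theorem \ref{thm:main} does not bound the number of cycles; for that we have only Theorem \ref{thm:count}, which gives $O_{d,D,\epsilon}(\Delta^{1/2+\epsilon})$ in general. We do not claim that the constants are effective.
\end{rmk}

Our starting point is Zhang's observation that differences of periodic points are nearly $(d-1)$-st powers. We use it in the following form, reproved in \S\ref{section:local}: for suitable preperiodic points $x$ and $z$, the ratio $x/z$ lifts to a $K$-rational point on a twist of the curve $w^{d-1}=(t^d-1)/(t-1)$, and the twist is unramified outside $d(d-1)$. Two further steps are needed.

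In \S\ref{section:rank} we show that $N$ such points on a single twist generate a group of rank $\gg N/\log N$. This rests on Mumford's height formula \cite{Mumford}. The points are forced into clusters at the primes of bad reduction and at the primes dividing $z$, and on average this clustering cancels the entire main term of the formula. Congruences are used to strengthen repulsion between points in a similar spirit by Helfgott and Venkatesh \cite{HV}. The clustering at bad primes is the one studied in \cite{Benedetto,Looper}.

In \S\ref{section:sieve} we show that few twists occur. A large basin forces the ratios $x/z$ to reduce into a fixed finite set modulo every small prime. We turn this into a bias in the Frobenius values of a Galois character attached to each twist. The number of biased characters is then bounded by the method of Linnik's theorem on the least quadratic nonresidue \cite{Linnik}; see also \cite{DK}. The Kummer characters of the twists do not suffice for this, because $K$ might have no small primes of degree one. We use division points on an abelian variety instead.

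\section{Background}\label{section:background}

\subsection{Notation}
We fix $d\ge4$ and $D\ge1$. Implied constants depend only on $d$ and $D$ unless stated otherwise.

\medskip
\begin{tabular}{r p{11.5cm}}
$K$ & a number field of degree at most $D$\\
$f$ & the polynomial $z^d+c$, with $c\in K$\\
$m$ & $d-1$\\
$G(X,Y)$ & $(X^d-Y^d)/(X-Y)$, so that $f(x)-f(y)=(x-y)G(x,y)$\\
$|\cdot|_v$ & the absolute value at a place $v$ of a number field $L$, extending a standard absolute value on $\QQ$\\
$r_v$ & $[L_v:\QQ_v]/[L:\QQ]$\\
$h$ & the absolute logarithmic height\\
$g_v$ & $\frac1d\log^+|c|_v$\\
$\eta$ & $\frac1dh(c)=\sum_vr_vg_v$\\
$\Gamma$ & the subgroup of $\QQ(\mu_d)^*$ generated by $d$, by $\mu_d$, and by the $1-\zeta$ with $\zeta\in\mu_d\setminus\{1\}$\\
$G_L$ & the absolute Galois group of $L$
\end{tabular}
\medskip

\noindent A finite place $v$ is \emph{bad} if $g_v>0$, and \emph{good} otherwise. The \emph{depth}, or preperiod, of a preperiodic point $x$ is the least $s\ge0$ such that $f^s(x)$ is periodic. We often use the standard fact that a number field $L$ of bounded degree, unramified over $\QQ$ outside an integer $q\ge2$, satisfies $\log|\disc L|\ll\log q$.

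\subsection{Known results}
The first three results are dynamical.

\begin{thm}[{\cite[Theorem 7.1]{Benedetto}}]\label{thm:Benedetto}
If $f$ has $s$ bad places in $K$, then it has $O((s+2)\log(s+2))$ preperiodic points in $K$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.8]{DoylePoonen}}]\label{thm:DP}
For each $n$, the number of preperiodic points of $f$ in $K$ with eventual period at most $n$ is bounded in terms of $d$, $D$ and $n$.
\end{thm}

\begin{thm}[{\cite[Theorems 2.21 and 2.28]{ADS}}]\label{thm:localperiod}
If $\pp$ is a good prime of $K$ with residue characteristic $p>2D+1$, then every cycle of $f$ in $K$ has length less than $(N\pp)^2$.
\end{thm}

Indeed, the cited theorems write the length as $abp^e$, with $a\le N\pp$ and $b\mid N\pp-1$. If $e\ge1$, they give $p^{e-1}\le2D/(p-1)$, so here $e=0$.

The next result is Frey's consequence of Faltings's theorem on subvarieties of abelian varieties. The one after it is due to Serre.

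\begin{thm}[\cite{Frey}]\label{thm:Frey}
A smooth, projective, geometrically connected curve over a number field $E$, whose gonality over $\Qbar$ exceeds $2M$, has only finitely many points of degree at most $M$ over $E$.
\end{thm}

\begin{thm}[{\cite[Th\'eor\`eme 3]{Wintenberger}}]\label{thm:Serre}
Let $A$ be an abelian variety over a number field $F$. There is an integer $\kappa\ge1$ such that, for all coprime positive integers $a$ and $n$, some element of $G_F$ acts on $A[n]$ as multiplication by $a^\kappa$.
\end{thm}

\subsection{Heights on a cyclic cover}\label{subsec:curve}
For a divisor $k\ge2$ of $m$, let $\cC_k/\QQ$ be the smooth projective model of
\[w^k=G(t,1),\]
and let $J_k$ be its Jacobian. The map $\pi=t:\cC_k\to\PP^1$ is a geometrically Galois cover with group $\mu_k$. It is totally ramified over the $m$ points of $\mu_d\setminus\{1\}$ and unramified elsewhere. Hence $\cC_k$ has genus $(k-1)(m-2)/2\ge1$.

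For points $P,Q$ of a projective space, put
\[\delta_v(P,Q)=-\log\frac{\max_{i,j}|P_iQ_j-P_jQ_i|_v}{\max_i|P_i|_v\,\max_j|Q_j|_v}\in\mathbb{R}\cup\{+\infty\}.\]
We apply this to $\PP^1$ and to a fixed projective embedding of $\cC_k$. In both cases $\delta_v$ is a local height for the diagonal. The pullback of the diagonal under $\pi\times\pi$ is the sum of the graphs of the $\gamma\in\mu_k$. The standard properties of local heights \cite{Silverman:distance} therefore give
\begin{gather}
\delta_v(P,Q)\ge-O(1),\qquad\delta_v(P,Q)\ge\min\{\delta_v(P,R),\delta_v(R,Q)\}-O(1),\label{eqn:triangle}\\
\delta_v(\gamma P,\gamma Q)=\delta_v(P,Q)+O(1),\label{eqn:invariant}\\
\delta_v(\pi P,\pi Q)=\sum_{\gamma\in\mu_k}\delta_v(P,\gamma Q)+O(1).\label{eqn:distribution}
\end{gather}
There is a finite set $S$ of rational primes, depending only on $d$ and $D$, such that these error terms vanish at all finite places not above $S$. We include in $S$ the primes dividing $dm$ and the primes $p\le2D+1$.

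Embed $\cC_k$ in $J_k$ over $\QQ(\mu_d)$, using a ramification point $P_0$ as base point. Let $\langle\cdot,\cdot\rangle$ be the N\'eron--Tate pairing, that is, the canonical height attached to $\mathrm{sum}^*\theta-\mathrm{pr}_1^*\theta-\mathrm{pr}_2^*\theta$ for a theta divisor $\theta$. Write $\|\cdot\|$ for its norm. By \cite[Theorem A.8.2.1]{HS}, this class restricts to $\cC_k\times\{P_0\}+\{P_0\}\times\cC_k$ minus the diagonal. Since $kP_0\sim\pi^*(\infty)$, we get Mumford's formula in the form
\begin{equation}\label{eqn:Mumford}
k\langle P,Q\rangle=h(\pi P)+h(\pi Q)-k\sum_vr_v\delta_v(P,Q)+O(1)\qquad(P\ne Q).
\end{equation}
Heights attached to ample divisors are comparable, so also
\begin{equation}\label{eqn:norm}
1+\|P\|^2\asymp1+h(\pi P).
\end{equation}

\section{Local properties of pairs of preperiodic points}\label{section:local}

We begin with the sizes of preperiodic points and of their ratios.

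\begin{lem}\label{lem:size}
Let $x,z\in K$ be preperiodic.
\begin{enumerate}
\item We have $|x|_v\le2e^{g_v}$ if $v$ is archimedean, $|x|_v\le1$ if $v$ is good, and $|x|_v=e^{g_v}$ if $v$ is bad.
\item We have $h(x)=\eta+O(1)$.
\item If $z\ne0$ and $f(x)\ne f(z)$, then $\frac md\eta-O(1)\le h(x/z)\le\eta+O(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
A point violating (i) has an unbounded orbit. If $v$ is archimedean and $e^{g_v}\ge2$, then $|f(x)|_v\le2e^{g_v}\le|c|_v/2$, so $|x|_v^d\ge|c|_v/2$. Together with (i), this gives (ii).

The upper bound in (iii) follows from $h(x/z)=\sum_vr_v\log\max\{|x|_v,|z|_v\}$. For the lower bound, note that
\[(x/z)^d-1=(f(x)-f(z))/z^d\]
is nonzero. Its absolute value is at most $e^{-mg_v}$ at bad places, and at most $8e^{-mg_v}$ at archimedean places with $e^{g_v}\ge2$. Its height is therefore at least $m\eta-O(1)$. That height is also at most $dh(x/z)+\log2$.
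\end{proof}

For periodic points, the next two lemmas are essentially contained in \cite[\S2]{Zhang}. The second rests on Benedetto's product identity \cite{Benedetto:product}. For a finite place $v$ of a number field $L\supseteq K(\mu_d)$, write $U_v=\{u\in L:|u-1|_v<1\}$.

\begin{lem}\label{lem:bad}
Let $v\nmid d$ be a bad place of $L\supseteq K(\mu_d)$, and let $x\ne y$ be preperiodic points in $K$.
\begin{enumerate}
\item We have $y/x\in\mu_dU_v$.
\item If $f^i(y)/f^i(x)\in U_v$ for $0\le i<j$, then $|(x-y)/x|_v\le e^{-jmg_v}$.
\item If $f(x)\ne f(y)$, then $G(x,y)\in\Gamma K^{*m}U_v$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:size}, both $x^d$ and $y^d$ lie in $-cU_v$. This gives (i). If $y/x\in U_v$, then $G(x,y)\in dx^mU_v$. In that case $f(x)\ne f(y)$, and
\begin{equation}\label{eqn:step}
\frac{f(x)-f(y)}{f(x)}\in\frac{x-y}{x}\cdot dx^m\mu_dU_v.
\end{equation}
Thus applying $f$ multiplies $|(x-y)/x|_v$ by $e^{mg_v}$. This quantity never exceeds $1$, which proves (ii).

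By (ii), there is a least $j$ with $f^j(y)/f^j(x)\in\zeta U_v$ for some $\zeta\in\mu_d\setminus\{1\}$. For this $j$ we have $(f^j(x)-f^j(y))/f^j(x)\in(1-\zeta)U_v$. Going back through \eqref{eqn:step}, we find $(x-y)/x\in\Gamma K^{*m}U_v$. The same holds for the pair $f(x),f(y)$ if these points are distinct. Dividing, and using $f(x)/x\in\mu_dU_v$, gives (iii).
\end{proof}

\begin{definition*}
Let $z\in K$ be periodic. A preperiodic point $x\in K$ is \emph{apart from $z$} if its depth is not $1$, and $f^j(x)\ne f^j(z)$ for all $j\ge0$. A prime $\pp$ of $K$ is \emph{degenerate for $z$} if $\pp$ is bad or $|z|_\pp<1$.
\end{definition*}

Every periodic point in $K$ other than $z$ is apart from $z$.

\begin{lem}\label{lem:good}
If $x$ is apart from $z$, then $G(x,z)$ is a unit at every good prime. Hence $x-\zeta z$ is a unit at every good place for all $\zeta\in\mu_d\setminus\{1\}$.
\end{lem}

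\begin{proof}
Let $\pp$ be good, so that all preperiodic points are $\pp$-integral. If $x$ is periodic, and $n$ is a common multiple of the periods of $x$ and $z$, then
\[\prod_{j=0}^{n-1}G(f^j(x),f^j(z))=\frac{f^n(x)-f^n(z)}{x-z}=1.\]
Each factor is integral, and hence is a unit. So is each factor of $G(x,z)=\prod_{\zeta\ne1}(x-\zeta z)$.

Now let $x$ have depth $s\ge2$. Then $f^{s-1}(x)=\zeta x_0$ for a periodic point $x_0$ and some $\zeta\in\mu_d\setminus\{1\}$. The periodic point $z_0=f^{s-1}(z)$ differs from $x_0$, since $f^s(x)\ne f^s(z)$. If $\pp$ divided $G(x,z)$, we would have $f(x)\equiv f(z)$, and thus $\zeta x_0\equiv z_0\pmod\pp$. This contradicts the periodic case.
\end{proof}

\begin{cor}\label{cor:Kummer}
Let $x$ be apart from $z\ne0$, and let $\pp\nmid d$ be a prime of $K$.
\begin{enumerate}
\item The valuation of $G(x,z)$ at $\pp$ is divisible by $m$.
\item Suppose $\pp$ is degenerate for $z$, and let $v\mid\pp$ be a place of $L\supseteq K(\mu_d)$. Then $x/z$ reduces modulo $v$ into $\mu_d\cup\{\infty\}$, and $G(x,z)\in\Gamma K^{*m}U_v$.
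\end{enumerate}
\end{cor}

\begin{proof}
The elements of $\Gamma$ are units away from $d$, so for bad $\pp$ both claims follow from Lemma \ref{lem:bad}. For good $\pp$, (i) follows from Lemma \ref{lem:good}. If moreover $|z|_\pp<1$, the same lemma shows that $x$ is a unit. Then $x/z$ reduces to $\infty$, and $G(x,z)\in x^mU_v$.
\end{proof}

We next show that a large basin makes all small primes degenerate.

\begin{prop}\label{prop:degenerate}
There is a $B_0=B_0(d,D)$ with the following property. Let $Y\ge1$, and suppose that $f$ has a cycle in $K$ whose length exceeds $2Y^2$, or whose basin has more than $B_0Y^3$ elements. Then there is a periodic point $z\in K^*$ such that
\begin{enumerate}
\item at least $Y$ points are apart from $z$, and
\item every prime of $K$ of norm at most $Y$, not lying above $S$, is degenerate for $z$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $n$ be the length of the cycle. If $n>2Y^2$, then the primes in (ii) are bad by Theorem \ref{thm:localperiod}, and any nonzero point of the cycle serves as $z$. Suppose then that $n\le2Y^2$ and that the basin has more than $B_0Y^3$ elements. For $B_0$ large, Theorem \ref{thm:DP} gives $n\ge2$.

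For $z$ in the cycle, let $\cT(z)$ be the set of $x\in K$ of depth $s\ge1$ with $f^s(x)=f(z)$. For such an $x$ we have $z\ne0$ and $f^{s-1}(x)=\zeta z$ with $\zeta\in\mu_d\setminus\{1\}$. The sets $\cT(z)$ partition the nonperiodic points of the basin. For $B_0$ large, we may therefore choose $z$ with
\begin{equation}\label{eqn:bigtree}
\#\cT(z)>(d+1)Y+d.
\end{equation}

A point of $\cT(z)$ of depth $s$ is apart from $z$ when $s\not\equiv1\pmod n$. If $s\equiv1\pmod n$ and $s>1$, then its image under $f$ lies in $\cT(z)$ and is apart from $z$. Fewer than $d$ points of $\cT(z)$ have depth $1$, and $f$ is at most $d$-to-one. Hence \eqref{eqn:bigtree} implies (i).

For (ii), let $\pp\nmid d$ be a good prime at which $z$ is a unit. By \eqref{eqn:bigtree}, it is enough to show that $\#\cT(z)\le d\cdot N\pp$. The points $\zeta z$ with $\zeta\in\mu_d\cap K$ are distinct modulo $\pp$. By this and Lemma \ref{lem:good}, those with $\zeta\ne1$ are not congruent to any point of the cycle. Consequently, if $x\in\cT(z)$ has depth $s$, then its reduced orbit first meets the reduced cycle at time $s$. Thus $x\bmod\pp$ determines $s$, and it determines $f^{s-1}(x)$. Moreover the reductions of $x,f(x),\dots,f^{s-1}(x)$ are distinct, so at most one of them is zero.

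Since $\pp\nmid d$, a point with nonzero reduction is determined by that reduction and its image under $f$. A point with zero reduction is determined by its image up to $d$ choices. Working backwards from $f^{s-1}(x)$, we see that each residue class contains at most $d$ points of $\cT(z)$.
\end{proof}

\section{Equidistribution and Mordell--Weil ranks}\label{section:rank}

In this section we bound the number of points on a single twist. We first show that a fixed place has little influence when there are many preperiodic points. The determinant estimate used for this goes back to \cite{Baker,Benedetto}.

\begin{lem}\label{lem:oneplace}
Let $0<\beta<1$, and let $\cX\subset K$ be a set of $N\ge\max\{2d,2/\beta\}$ preperiodic points. Put
\[\epsilon=1+\frac{\eta\log N}{N}.\]
For every place $v$ we have $g_v\ll\epsilon$. Moreover, all but at most $\beta N$ points $x\in\cX$ satisfy $\log|x|_v\ge-O_\beta(\epsilon)$.
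\end{lem}

\begin{proof}
Let $x_1,\dots,x_n\in\cX$ be distinct, with $n\ge2$. For $0\le a<n$ with base $d$ expansion $a=\sum a_jd^j$, the polynomial $e_a=\prod_j(f^j)^{a_j}$ is monic of degree $a$. Hence $V=\prod_{i<j}(x_i-x_j)$ equals $\pm\det(e_a(x_i))$. Each entry is a product of $O(\log n)$ preperiodic points. By Lemma \ref{lem:size}, we have $\log|V|_u\le O(n\log n)g_u$ at finite places $u$, and $\log|V|_u\le O(n\log n)(g_u+1)$ at archimedean ones. The product formula on $K$, together with $r_v\ge1/D$, now gives
\begin{equation}\label{eqn:diameter}
\max_{i,j}\log|x_i-x_j|_v\ge-O\left(\frac{(\eta+1)\log n}{n}\right).
\end{equation}
Applying this to the $\lceil\beta N\rceil$ points of $\cX$ nearest to $0$ proves the second claim.

For the first, suppose $g_v>0$. The roots of $f$ have absolute value $e^{g_v}$, and their mutual distances are $\gg e^{g_v}$. Since $|f(x)|_v\le2e^{g_v}$, each $x\in\cX$ lies within $O(e^{-(d-2)g_v})$ of a root. At least $N/d$ points are this close to the same root, and \eqref{eqn:diameter} gives $(d-2)g_v\ll\epsilon$.
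\end{proof}

\begin{prop}\label{prop:rank}
Let $k\ge2$ divide $m$, and let $L\supseteq K(\mu_{dm})$ be a number field. Let $z\in K^*$ be periodic, and let $\cX$ be the set of points $x$ apart from $z$ for which $G(x,z)\in L^{*k}$. Put $\rho=2+\rank J_k(L)$. Then
\[\#\cX\ll\rho\log\rho,\]
with an implied constant depending only on $d$, $D$ and $[L:\QQ]$.
\end{prop}

\begin{proof}
In this proof, implied constants may depend on $[L:\QQ]$, and $v$ runs over the places of $L$. We may assume that $N=\#\cX$ is large. The number of bad places of $K$ is $O(\eta)$. By Theorem \ref{thm:Benedetto}, it is therefore enough to show that
\begin{equation}\label{eqn:dichotomy}
N\ll\rho\log N\qquad\text{or}\qquad\eta\ll\rho.
\end{equation}
In particular, we may assume that $\eta$ is large.

For $x\in\cX$, put $t_x=x/z$. Since $G(t_x,1)=G(x,z)/z^m$, there is a point $P_x\in\cC_k(L)$ above $t_x$. By \eqref{eqn:norm} and Lemma \ref{lem:size}, we have $\|P_x\|^2\asymp\eta$. Put $b_v=\log^+|1/z|_v$, so that
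\begin{equation}\label{eqn:mass}
\sum_vr_v(g_v+b_v)=\eta+h(z)=2\eta+O(1).
\end{equation}
We show that, at every place, $k\delta_v(P_x,P_y)$ is on average almost at least $g_v+b_v$.

\smallskip\noindent\textbf{Step 1: the exceptional places.}
Let $\Sigma$ consist of the archimedean places and the places above $S$, and let $\epsilon$ be as in Lemma \ref{lem:oneplace}. By \eqref{eqn:distribution}, for each $x$ and $v$ there is a $Q\in\pi^{-1}(\infty)$ with
\[k\delta_v(P_x,Q)\ge\log^+|t_x|_v-O(1).\]
The set $\Sigma$ has bounded size. By Lemma \ref{lem:oneplace} and the pigeonhole principle, there is a subset $\cX'\subseteq\cX$ with $\#\cX'\gg N$ such that, for each $v\in\Sigma$, the same $Q$ works for all $x\in\cX'$, and $\log|x|_v\ge-O(\epsilon)$ for all $x\in\cX'$. Then $\log^+|t_x|_v\ge b_v-O(\epsilon)$. Using \eqref{eqn:triangle} and $g_v\ll\epsilon$, we obtain
\begin{equation}\label{eqn:Sigma}
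k\delta_v(P_x,P_y)\ge g_v+b_v-O(\epsilon)\qquad(x,y\in\cX',\ v\in\Sigma).
\end{equation}

\smallskip\noindent\textbf{Step 2: the other places.}
Let $\mathcal{A}\subseteq\cX'$ have $n$ elements, and let $v\notin\Sigma$. For $s>0$, the condition $\delta_v\ge s$ is an equivalence relation on $\cC_k(L)$, and $\mu_k$ permutes its classes. Let $n_E$ be the number of $x\in\mathcal{A}$ with $P_x$ in the class $E$. For $\gamma\in\mu_k$, the Cauchy--Schwarz inequality gives
\[\#\{(x,y)\in\mathcal{A}^2:\delta_v(P_x,\gamma P_y)\ge s\}=\sum_En_{\gamma E}n_E\le\sum_En_E^2,\]
and the right side is the same count for $\gamma=1$. Integrate over $0<s\le R$, sum over $\gamma$, and use \eqref{eqn:distribution}. For every $R\ge0$, this yields
\[k\sum_{x,y\in\mathcal{A}}\min\{\delta_v(P_x,P_y),R\}\ge\sum_{x,y\in\mathcal{A}}\min\{\delta_v(t_x,t_y),R\}.\]
Removing the diagonal terms on the left, we get
\begin{equation}\label{eqn:CS}
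k\sum_{x\ne y}\delta_v(P_x,P_y)\ge\sum_{x,y\in\mathcal{A}}\min\{\delta_v(t_x,t_y),R\}-knR.
\end{equation}

If $v$ is good, then $g_v=0$, and we take $R=b_v$. When $b_v>0$, every $x\in\mathcal{A}$ is a unit by Lemma \ref{lem:good}, so $\delta_v(t_x,t_y)=-\log|z(x-y)|_v\ge b_v$. The sum on the right of \eqref{eqn:CS} is thus $n^2b_v$.

If $v$ is bad, then $b_v=0$, and we take $R=j_0mg_v$ with $j_0=\lceil\log N\rceil$. By Lemma \ref{lem:bad}, there are at most $d^j$ possibilities for the reductions of $x/z,f(x)/z,\dots,f^{j-1}(x)/z$, and two points with the same reductions satisfy $\delta_v(t_x,t_y)\ge jmg_v$. This inequality therefore holds for at least $n^2d^{-j}$ pairs. The sum on the right of \eqref{eqn:CS} is then at least
\[n^2mg_v\sum_{j=1}^{j_0}d^{-j}=n^2g_v(1-d^{-j_0})\ge n^2g_v-ng_v.\]
In both cases,
\begin{equation}\label{eqn:notSigma}
k\sum_{x\ne y}\delta_v(P_x,P_y)\ge\big(n(n-1)-O(n\log N)\big)(g_v+b_v).
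\end{equation}

\smallskip\noindent\textbf{Step 3: the rank.}
Sum \eqref{eqn:Sigma} and \eqref{eqn:notSigma} over all places. By \eqref{eqn:mass} and $n\le N$,
\[k\sum_{x\ne y}\sum_vr_v\delta_v(P_x,P_y)\ge2n(n-1)\eta-O(\eta N\log N+N^2).\]
Since $h(t_x)\le\eta+O(1)$, the main terms cancel when we sum \eqref{eqn:Mumford} over distinct $x,y\in\mathcal{A}$. Adding the terms $\|P_x\|^2\ll\eta$, we find that
\begin{equation}\label{eqn:allsubsets}
\Big\|\sum_{x\in\mathcal{A}}P_x\Big\|^2\ll\eta N\log N+N^2\qquad\text{for every }\mathcal{A}\subseteq\cX'.
\end{equation}

The Euclidean space $J_k(L)\otimes\mathbb{R}$ has dimension less than $\rho$. The average of $|\langle P_x,u\rangle|$ over its unit vectors $u$ is therefore $\gg\|P_x\|/\sqrt\rho$. Hence some unit vector $u$ satisfies $\sum_{x\in\cX'}|\langle P_x,u\rangle|\gg N\sqrt{\eta/\rho}$. After replacing $u$ by $-u$ if necessary, the positive terms make up at least half of this sum. Taking $\mathcal{A}=\{x\in\cX':\langle P_x,u\rangle>0\}$ in \eqref{eqn:allsubsets} gives
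\[N^2\eta/\rho\ll\eta N\log N+N^2,\]
which is \eqref{eqn:dichotomy}.
\end{proof}

\begin{cor}\label{cor:onetwist}
Let $k\ge2$ divide $m$, and let $z\in K^*$ be periodic. Let $L/K$ be an extension that is unramified at the primes not dividing $dm$, and whose degree is bounded in terms of $d$ and $D$. Then $G(x,z)\in L^{*k}$ for only $O(\log\Delta\log\log\Delta)$ points $x$ apart from $z$. In particular, the same bound holds for the number of such $x$ with $G(x,z)$ in a given class of $K^*/K^{*k}$.
\end{cor}

\begin{proof}
The field $L'=L(\mu_{dm},J_k[2])$ has bounded degree, and $\log|\disc L'|\ll\log\Delta$. Its class number is therefore $\Delta^{O(1)}$. A $2$-descent embeds $J_k(L')/2J_k(L')$ in a bounded power of the group of square classes having even valuation outside the primes above $2$ and the primes of bad reduction of $J_k$ \cite[\S C.1]{HS}. That group has order $O(\#\Cl_{L'})$. Hence $\rank J_k(L')\ll\log\Delta$, and we apply Proposition \ref{prop:rank} to $L'$.

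For the last claim, let $a$ be one of the values $G(x,z)$ in the class, and take $L=K(a^{1/k})$. This is allowed by Corollary \ref{cor:Kummer}(i).
\end{proof}

\section{Two easier bounds}\label{section:easy}

It remains to count the classes of the $G(x,z)$ modulo powers. The trivial count gives Theorem \ref{thm:count}.

\begin{proof}[Proof of Theorem \ref{thm:count}]
By Theorem \ref{thm:DP}, we may assume that $f$ has two distinct periodic points $z,z'\in K^*$. Since $f$ is injective on periodic points, each preperiodic point of depth other than $1$ is apart from $z$ or from $z'$. The number of points of depth $1$ is at most $d$ times the number of periodic points. It is therefore enough to count the points apart from $z$.

By Corollary \ref{cor:Kummer}(i), the $G(x,z)$ lie in classes of $K^*/K^{*\ell}$ whose valuations are divisible by $\ell$ at all primes not dividing $d$. There are $O(\#\Cl_K[\ell])$ such classes. Corollary \ref{cor:onetwist} with $k=\ell$ finishes the proof.
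\end{proof}

Under GRH, degeneracy of the small primes makes all the twists trivial over one extension of bounded degree.

\begin{proof}[Proof of Theorem \ref{thm:GRH}]
Let $Y=C_0(\log\Delta)^2$, with $C_0$ large in terms of $d$ and $D$. We show that the hypothesis of Proposition \ref{prop:degenerate} cannot hold. Suppose it does, and let $z$ be the point it provides. Put $L=K(\mu_{dm},\Gamma^{1/m})$. This extension of $K$ has bounded degree and is unramified at the primes not dividing $dm$.

Let $x$ be apart from $z$, and consider the cyclic extension $L(G(x,z)^{1/m})/L$. It too is unramified at the primes not dividing $dm$. By Corollary \ref{cor:Kummer}(ii) and Hensel's lemma, every prime of $L$ of norm at most $Y$, not above $S$, splits completely in it.

Under GRH, a nontrivial ray class character of $L$ modulo $\mathfrak f$ takes a value other than $0$ and $1$ at some prime of norm $O(\log^2(|\disc L|\,N\mathfrak f))$ \cite[Theorem 4]{Bach}. For the characters of our extension, we can take $\mathfrak f$ divisible by all primes above $S$, with $N\mathfrak f\ll1$. So the extension is trivial if $C_0$ is large. Corollary \ref{cor:onetwist} then gives $Y\ll\log\Delta\log\log\Delta$, which is false for large $C_0$.
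\end{proof}

\section{Counting twists}\label{section:sieve}

Throughout this section, $d\ge5$. We prove the following unconditional substitute for the preceding argument.

\begin{prop}\label{prop:twists}
There are constants $C_1$ and $\Delta_1$, depending only on $d$ and $D$, with the following property. Suppose $\Delta\ge\Delta_1$ and $\exp(\sqrt{\log\Delta})\le Y\le\Delta$. Let $z\in K^*$ be periodic, and suppose that every prime of $K$ of norm at most $Y$, not above $S$, is degenerate for $z$. Then the $G(x,z)$, for $x$ apart from $z$, lie in at most
\[\exp\left(C_1\frac{\log\Delta\,\log\log\Delta}{\log Y}\right)\]
classes of $K^*/K^{*m}$.
\end{prop}

\subsection{A sieve for Galois characters}
We call a character of a finite quotient of $G_\QQ$ \emph{monomial} if it is a sum of characters induced from one-dimensional characters of subgroups. The next lemma is a version of the argument of \cite{Linnik,DK}.

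\begin{lem}\label{lem:sieve}
Let $H\ge2$, and let $q$ be an integer that is large in terms of $H$. Let $\Theta_1,\dots,\Theta_T$ be pairwise orthogonal monomial characters of degree at most $H$. Suppose each factors through a Galois extension of $\QQ$ of degree at most $H$ that is unramified at the primes not dividing $q$.

Let $\exp(\sqrt{\log q}/H)\le y\le q$, and let $\cP$ be a set of at least $y/(H\log y)$ primes $p\le y$ not dividing $q$. Suppose that $\Theta_i(\Fr_p)$ is real and at least $1$ for all $i$ and all $p\in\cP$. Then
\[T\le\exp\left(O_H\left(\frac{\log q\,\log\log q}{\log y}\right)\right).\]
\end{lem}

\begin{proof}
All constants in this proof depend only on $H$. For a character $\Psi$ unramified outside $q$, put $\Psi(n)=\prod_{p\mid n}\Psi(\Fr_p)$ if $n$ is squarefree and prime to $q$, and $\Psi(n)=0$ otherwise.

Let $i\ne j$ and $\Psi=\Theta_i\overline{\Theta_j}$. This character is monomial by Mackey's formula, and it does not contain the trivial character. Its Artin $L$-function is therefore a product of Hecke $L$-functions of nontrivial characters of finite order. In particular it is entire, with bounded degree and conductor $q^{O(1)}$. Comparing Euler factors gives
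\[\sum_n\Psi(n)n^{-s}=L(s,\Psi)U(s),\]
where $U$ is holomorphic for $\operatorname{Re}s>1/2$ and $|U(s)|\le q^{O(1)}$ for $\operatorname{Re}s\ge3/4$. In the latter region, the convexity bound gives $|L(s,\Psi)|\le(q(1+|s|))^{O(1)}$ \cite[Chapter 5]{IK}. By Mellin inversion and a shift to $\operatorname{Re}s=3/4$, there is a constant $a\ge1$ such that
\[\Big|\sum_n\Theta_i(n)\overline{\Theta_j(n)}e^{-n/Z}\Big|\le q^aZ^{3/4}\qquad(Z\ge2).\]
For $i=j$, this sum is $O(Z(\log Z)^{H^2})$, since $|\Theta_i(\Fr_p)|\le H$.

Let $u$ be the least integer with $y^u\ge q^{8a}$, and put $Z=y^u$. Then $\log Z\asymp\log q$ and $u\ll\log q/\log y$. Let $W$ be the number of products of $u$ distinct primes from $\cP$. For large $q$ we have $\#\cP\ge u$ and $H\log Z\le y^{1/16}$, so
\[W\ge(\#\cP/u)^u\ge Z(H\log Z)^{-u}\ge Z^{15/16}.\]
Each such product $n$ satisfies $n\le Z$ and $\Theta_i(n)\ge1$ for all $i$. Thus
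\[e^{-1}T^2W\le\sum_n\Big|\sum_i\Theta_i(n)\Big|^2e^{-n/Z}\le O\big(TZ(\log Z)^{H^2}\big)+T^2Z^{7/8}.\]
For large $q$, the last term is at most half of the left side. Hence $T\ll(\log Z)^{H^2}(H\log Z)^u$, which proves the lemma.
\end{proof}

\subsection{Division points}\label{subsec:division}
To produce nontrivial extensions, we need covers of large gonality. Arguments like the following one are used in \cite{CT}.

\begin{lem}\label{lem:gonality}
For each $n$, the following holds for all sufficiently large primes $\ell$. A smooth projective connected curve over $\Qbar$ with a faithful action of $(\ZZ/\ell)^3$ has gonality greater than $n$.
\end{lem}

\begin{proof}
Suppose the curve has a nonconstant function of degree at most $n$. Let $\mathcal F$ be the field generated by the translates of this function. It has index at most $n$ in the function field, and it is generated by at most $n$ of the translates. Adjoining these one at a time and applying Castelnuovo's inequality bounds the genus of $\mathcal F$ in terms of $n$.

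The subgroup acting trivially on $\mathcal F$ has order at most $n$, so it is trivial when $\ell>n$. For large $\ell$, Hurwitz's bound then forces $\mathcal F$ to have genus $0$ or $1$. But for $\ell\ge5$, no curve of genus $0$ or $1$ has a faithful action of $(\ZZ/\ell)^3$.
\end{proof}

We now fix some objects that depend only on $d$ and $D$. Write $\cC=\cC_m$ and $J=J_m$. Let $\gamma$ generate $\mu_m$, let $\Phi_m$ be the $m$-th cyclotomic polynomial, and put
\[A=J/\Phi_m(\gamma)J.\]
This abelian variety does not depend on $\gamma$, and so it is defined over $\QQ$. The cover $\pi$ has $m$ branch points, all totally ramified, so each nontrivial character of $\mu_m$ occurs $m-2$ times in the first homology of $\cC$. As $m\ge4$,
\[\dim A=\tfrac12(m-2)\deg\Phi_m\ge2.\]
This is the only place where we use $d\ge5$.

Let $\phi:\cC\to A$ send $P$ to the class of $mP-\pi^*(\infty)$. It is defined over $\QQ$ and commutes with $\mu_m$. Put
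\[\mathcal{Q}=\pi^{-1}(\mu_d\cup\{\infty\}),\qquad F=\QQ(\mu_{dm},d^{1/m}),\qquad M=(Dm)!.\]
The points of $\mathcal{Q}$ are defined over $F$. Let $\kappa$ be the constant of Theorem \ref{thm:Serre} for $A/F$.

For a prime $\ell$, let $\cC^{(\ell)}\to\cC$ be the pullback along $\phi$ of $[\ell]:A\to A$. The image of $\phi$ on first homology has finite index, so $\cC^{(\ell)}$ is geometrically connected for large $\ell$. It carries a faithful action of $A[\ell]$. By Lemma \ref{lem:gonality}, its gonality exceeds $2M$ for large $\ell$.

Fix a set $\cL$ of $M^{M+1}$ such primes, all congruent to $1$ modulo $\kappa M$. For each $\ell\in\cL$, fix $\xi_\ell\in\FF_\ell^*$ of order $M$. Let $\Lambda$ be the product of the primes in $\cL$, and put
\[E=F\big([\Lambda]^{-1}\phi(\mathcal{Q})\big).\]
This is a Galois extension of $\QQ$ over which all points of $A[\Lambda]$ are defined.

By Theorem \ref{thm:Frey}, the curves $\cC^{(\ell)}$ with $\ell\in\cL$ have finitely many points of degree at most $M$ over $E$. Let $\Xi\subset\PP^1(\Qbar)$ be the finite set of their images. Finally, let $S'\supseteq S\cup\cL$ be a finite set of primes outside which $E$ is unramified, the embedded curve $\cC$ and the variety $A$ have good reduction, and $\phi$ extends to their models.

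\subsection{The character attached to a twist}
The following proof uses the objects just fixed.

\begin{proof}[Proof of Proposition \ref{prop:twists}]
For each class of $K^*/K^{*m}$ that occurs, choose one $x$ apart from $z$ with $G(x,z)$ in that class. Discard the $O(1)$ points with $x/z\in\Xi$, and call the remaining set $\cX$. We must bound $\#\cX$, and we are free to pass to a subset of size $\gg\#\cX$.

\smallskip\noindent\textbf{Step 1: Kummer groups.}
For $x\in\cX$, choose $P_1\in\cC(\Qbar)$ above $x/z$. It is defined over $K(G(x,z)^{1/m})$. Let $P_1,\dots,P_R$ be its conjugates over $\QQ$, so that $R\le Dm$. They generate a Galois extension $L_x/\QQ$ of degree dividing $M$. For $\ell\in\cL$, put
\[\Omega_{x,\ell}=EL_x\big([\ell]^{-1}\phi(P_1),\dots,[\ell]^{-1}\phi(P_R)\big),\qquad V_{x,\ell}=\Gal(\Omega_{x,\ell}/EL_x).\]
Let $\Omega_x$ be the compositum of the $\Omega_{x,\ell}$. These fields are Galois over $\QQ$ and have bounded degree. By Corollary \ref{cor:Kummer}(i) and the good reduction of $A$, they are unramified at the primes not dividing
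\[q=16\,|\disc K|\prod_{p\in S'}p.\]

We have $V_{x,\ell}\ne1$. Otherwise $P_1$ would lift to a point of $\cC^{(\ell)}(EL_x)$, contrary to $x/z\notin\Xi$. Kummer theory embeds $V_{x,\ell}$ in $A[\ell]^R$: the $i$-th coordinate of $\nu$ is $\nu_i=\nu(Z_i)-Z_i$, where $\ell Z_i=\phi(P_i)$. If $g\in G_\QQ$ induces the permutation $\tau$ of the $P_i$, then
\begin{equation}\label{eqn:conjugation}
(g\nu g^{-1})_i=g\big(\nu_{\tau^{-1}(i)}\big).
\end{equation}

\smallskip\noindent\textbf{Step 2: a set of primes.}
Each permutation $\tau$ of $\{1,\dots,R\}$ acts on $A[\ell]^R$ by $(\tau\nu)_i=\nu_{\tau^{-1}(i)}$, and $\tau^M=1$. If $\tau$ preserves $V_{x,\ell}$, choose $e_{x,\ell}(\tau)\in\{0,\dots,M-1\}$ such that $\xi_\ell^{e_{x,\ell}(\tau)}$ is an eigenvalue of $\tau$ on $V_{x,\ell}$. If not, put $e_{x,\ell}(\tau)=0$.

For fixed $x$, there are at most $M^M$ possibilities for the function $e_{x,\ell}$. So there are distinct primes $\ell_0,\dots,\ell_{M-1}\in\cL$ that give one and the same function $e_x$. After passing to a subset of $\cX$, we may assume that the list $\ell_0,\dots,\ell_{M-1}$ does not depend on $x$.

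Each $\xi_\ell$ is a $\kappa$-th power in $\FF_\ell^*$. By Theorem \ref{thm:Serre}, some $\sigma_0\in\Gal(E/F)$ acts on $A[\ell_s]$ as the scalar $\xi_{\ell_s}^{-s}$ for each $s$, and acts trivially on $A[\ell]$ for the other $\ell\in\cL$. Then $\sigma_0^M$ lies in $\Gal(E/F(A[\Lambda]))$, whose exponent divides $\Lambda$. Since $\Lambda\equiv1\pmod M$, the element $\sigma=\sigma_0^\Lambda$ acts by the same scalars and satisfies $\sigma^M=1$.

Put $y=Y^{1/D}$. Let $\cP$ be the set of primes $p\le y$, not dividing $q$, whose Frobenius class in $\Gal(E/\QQ)$ contains $\sigma$. The field $E$ is fixed, and $q$ has $O(\log\Delta)$ prime factors. For large $\Delta$, the Chebotarev density theorem therefore gives $\#\cP\gg y/\log y$. For each $p\in\cP$, choose a place $v$ of $\Qbar$ above $p$ and a Frobenius element $\Fr_p\in G_\QQ$ at $v$, in such a way that $\Fr_p$ restricts to $\sigma$.

\smallskip\noindent\textbf{Claim 1}: For $x\in\cX$ and $p\in\cP$, there is an $s$ such that $\Fr_p$ commutes with a nontrivial element of $V_{x,\ell_s}$.

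Proof of Claim 1: Let $\tau$ be the permutation induced by $\Fr_p$. By \eqref{eqn:conjugation}, conjugation by $\Fr_p$ acts on $V_{x,\ell_s}$ as $\xi_{\ell_s}^{-s}\tau$. In particular, $\tau$ preserves every $V_{x,\ell_s}$. For $s=e_x(\tau)$, this operator has the eigenvalue $1$.

\smallskip\noindent\textbf{Claim 2}: For $x\in\cX$ and $p\in\cP$, the element $\Fr_p^M$ acts trivially on $\Omega_x$.

Proof of Claim 2: It acts trivially on $E$ and on $L_x$. Every prime of $K$ above $p$ has norm at most $p^D\le Y$, and so is degenerate for $z$. By Corollary \ref{cor:Kummer}(ii), every conjugate of $x/z$ reduces modulo $v$ into $\mu_d\cup\{\infty\}$. By \eqref{eqn:distribution}, each $P_i$ is then congruent modulo $v$ to some $Q\in\mathcal{Q}$.

For $\ell\in\cL$, the map $[\ell]$ is finite \'etale at $p$. Reduction therefore identifies $[\ell]^{-1}\phi(P_i)$ and $[\ell]^{-1}\phi(Q)$ with the same set, compatibly with $\Fr_p^M$. The points of $[\ell]^{-1}\phi(Q)$ are defined over $E$, so $\Fr_p^M$ fixes the points of $[\ell]^{-1}\phi(P_i)$ as well.

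\smallskip\noindent\textbf{Step 3: the characters.}
Let $\mathcal{G}_s=\Gal(\Omega_{x,\ell_s}/\QQ)$. Consider the pairs $(g,\nu)$ of commuting elements of $\mathcal{G}_s$ with $g^M=1$ and $1\ne\nu\in V_{x,\ell_s}$. As $\ell_s\nmid M$, such a pair generates $\langle g\rangle\times\langle\nu\rangle$. Let $\psi_{g,\nu}$ be the character of this group with $g\mapsto1$ and $\nu\mapsto e^{2\pi i/\ell_s}$. Define a monomial character of $\Gal(\Omega_x/\QQ)$ by
\[\Theta_x=\sum_{s=0}^{M-1}\sum_{(g,\nu)}\Ind_{\langle g,\nu\rangle}^{\mathcal{G}_s}\psi_{g,\nu}.\]
Its degree is bounded.

An element of $\langle g,\nu\rangle$ of order dividing $M$ lies in $\langle g\rangle$, where $\psi_{g,\nu}=1$. By Claim 2 and the formula for an induced character, every summand of $\Theta_x$ takes a nonnegative integer value at $\Fr_p$ for $p\in\cP$. By Claim 1, some summand has $g=\Fr_p$, and its value is positive. Hence
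\begin{equation}\label{eqn:bias}
\Theta_x(\Fr_p)\ge1\qquad(x\in\cX,\ p\in\cP).
\end{equation}

\smallskip\noindent\textbf{Claim 3}: For each $x'\in\cX$, only $O(1)$ of the characters $\Theta_x$ with $x\in\cX$ fail to be orthogonal to $\Theta_{x'}$.

Proof of Claim 3: Let $K'$ be the compositum of $\Omega_{x'}$ with the Galois closure of $K$. It is a Galois extension of $\QQ$ of bounded degree, and it contains $E$. Suppose an irreducible representation $\varrho$ of $G_\QQ$ occurs in both $\Theta_x$ and $\Theta_{x'}$. Then $\varrho$ is trivial on $G_{K'}$. By Frobenius reciprocity, there is an $\ell=\ell_s$ such that $\varrho$ factors through $\Gal(\Omega_{x,\ell}/\QQ)$ and is nontrivial on $V=V_{x,\ell}$. Thus $\varrho(V)$ is a nonzero quotient of $V$ on which conjugation by $G_{K'}$ is trivial.

Let $P_1,\dots,P_R$ be the points attached to $x$. Each $\pi(P_i)$ lies in $K'$, so there are characters $\chi_i:G_{K'}\to\mu_m$ with $gP_i=\chi_i(g)P_i$. The map $\phi$ commutes with $\mu_m$, whose action is defined over $E$, and $G_{K'}$ fixes $A[\ell]$. So \eqref{eqn:conjugation} becomes
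\[(g\nu g^{-1})_i=\chi_i(g)^{-1}\nu_i\qquad(g\in G_{K'}).\]
Now $\Phi_m(\gamma)=0$ on $A$, and $\ell\equiv1\pmod m$. Hence $A[\ell]$ is a sum of faithful $\FF_\ell$-valued characters of $\mu_m$. It follows that $V$ is a sum of characters of $G_{K'}$, each having the same kernel as some $\chi_i$.

One of these characters is trivial, so some $\chi_i$ is trivial, and $P_i\in\cC(K')$. As $K'/\QQ$ is Galois, $P_1\in\cC(K')$ too. In other words, $G(x,z)$ is an $m$-th power in $K'$. The classes of $K^*/K^{*m}$ that become trivial in $K'$ form the group $H^1(\Gal(K'/K),\mu_m)$, which has bounded order. Distinct points of $\cX$ give distinct classes, and the claim follows.

\smallskip
By Claim 3, we may pass to a subset of $\cX$ on which the $\Theta_x$ are pairwise orthogonal. We have $y\le\Delta\le q\ll\Delta$ and $\log y\gg\sqrt{\log q}$. In view of \eqref{eqn:bias}, Lemma \ref{lem:sieve} applies with some $H=H(d,D)$, and it gives the proposition.
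\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{section:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $C_1\ge1$ be as in Proposition \ref{prop:twists}, and put
\[Y=\exp\left(\sqrt{2C_1\log\Delta\,\log\log\Delta}\right).\]
Theorem \ref{thm:count} covers the fields with $\Delta$ bounded in terms of $d$ and $D$. We may therefore assume that $\Delta$ is large, and in particular that $\Delta\ge\Delta_1$ and $\exp(\sqrt{\log\Delta})\le Y\le\Delta$.

Suppose that some basin has more than $B_0Y^3$ elements. By Proposition \ref{prop:degenerate}, there is a periodic point $z\in K^*$ that satisfies the hypothesis of Proposition \ref{prop:twists} and has at least $Y$ points $x$ apart from it. The values $G(x,z)$ then lie in at most
\[\exp\left(C_1\frac{\log\Delta\,\log\log\Delta}{\log Y}\right)=Y^{1/2}\]
classes of $K^*/K^{*m}$. Applying Corollary \ref{cor:onetwist} with $k=m$ to each class gives
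\[Y\ll Y^{1/2}\log\Delta\,\log\log\Delta.\]
This is false for large $\Delta$. Hence every basin has at most $B_0Y^3$ elements, which proves the theorem.
\end{proof}

\end{document}
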